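# Limits of $BC_n$ elliptic biorthogonal functions when $t$ and the variables scale independently

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Bult and Rains classified the biorthogonal systems that arise from Rains's $BC_n$ elliptic biorthogonal functions as $p\to0$. They assumed that $t$ is fixed and that all variables scale by the same power of $p$. We remove both restrictions and characterize the scalings with a biorthogonal limit by finitely many explicit piecewise linear conditions. For fixed $t$, a common scaling of the variables turns out to be forced. For $t$ of order $p^\tau$, biorthogonal limits exist for every real $\tau$.

## 1. Introduction

Let $\theta(x)=(x;p)_\infty(p/x;p)_\infty$, and let $\Gamma$ be the elliptic gamma function, so that $\Gamma(qx)=\theta(x)\Gamma(x)$. Several arguments, or $\pm$ signs, denote products. Assume $t^{2n-2}t_0t_1\cdots t_5=pq$. For a partition $\lambda$ with at most $n$ parts, let
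$$R_{4,\lambda}=\tilde R^{(n)}_\lambda(z;t_0{:}t_1,t_2,t_3;t_4,t_5;q,t;p)$$
be Rains's function [4,5], and let $R_{5,\lambda}$ be the same function with $t_4\leftrightarrow t_5$. The two families are biorthogonal for the elliptic Selberg average $\langle\cdot\rangle$.

Keep $q$ fixed and substitute
$$z_i\to z_ip^{\zeta_i},\qquad t\to tp^{\tau},\qquad t_r\to t_rp^{\alpha_r},\qquad \sum_r\alpha_r+2(n-1)\tau=1. \tag{1}$$
By symmetry and periodicity in $z$ we may assume $\frac12\ge\zeta_1\ge\dots\ge\zeta_n\ge0$. Each function becomes a series in $p$, with valuation $\operatorname{val}$ and leading coefficient $\operatorname{lc}$. The latter is its rescaled limit as $p\to0$.

Following the two requirements of [1,2], call $(\zeta,\tau,\alpha)$ **admissible** if:

- each of the families $\{\operatorname{lc}R_{4,\lambda}\}$ and $\{\operatorname{lc}R_{5,\lambda}\}$ is linearly independent;
- $\operatorname{val}\langle R_{4,\lambda}R_{5,\lambda}\rangle=\operatorname{val}R_{4,\lambda}+\operatorname{val}R_{5,\lambda}$ for all $\lambda$.

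### Previous results

For $n=1$, van de Bult and Rains [1] classified the admissible scalings and found 38 systems, including the $q$-Askey scheme. The main theorem of [2] says that if $\tau=0$ and $\zeta_1=\dots=\zeta_n$, the classification is the same for every $n$. Measures for these limits are given in [3]. Both [2] and [3] suggest that further limits exist when $t$ varies with $p$, and leave that case aside. I know of no later classification that removes either restriction.

### New results

Let $\{x\}$ be the fractional part of $x$, let $\|x\|$ be its distance to $\mathbb Z$, and put $G(x)=\frac12\{x\}(1-\{x\})$. Inside $G$, the signs $\pm$ denote a *sum* over all choices. Define
$$w(x)=\sum_iG(x\pm\zeta_i),\qquad \delta=nG(\tau)+\sum_{i<j}G(\tau\pm\zeta_i\pm\zeta_j),$$
$$A(x)=\sum_rG(\alpha_r+x)+w(x+\tau)-w(x)-G(2x+\tau)-G(\tau),$$
$$\sigma_r=\sum_{j=0}^{n-1}\sum_{s\ne r}G(\alpha_r+\alpha_s+j\tau),\qquad b_j=\sum_{r<s}G(\alpha_r+\alpha_s+j\tau).$$

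Put $Z_k=\zeta_1+\dots+\zeta_k$ and $|\zeta|^2=\sum_i\zeta_i^2$. For $u\in\{4,5\}$, with $\beta_s=\|\alpha_u+s\tau\|$, let
$$V_u(k)=\max\sum_{s=0}^k\big[(n-j_s)\beta_s-n\beta_s^2+Z_{j_s}-|\zeta|^2\big],$$
where the maximum is over distinct $j_0,\dots,j_k\in\{0,\dots,n\}$. Thus $V_u(0)=w(\alpha_u)$. Set
$$d_u(k)=V_u(k)-V_u(k-1)-V_u(0).$$
Finally, with $\gamma=\alpha_4+\alpha_5$, let
$$\begin{aligned}\eta(k)={}&\sum_{i=0}^{k-1}\Big[G(i\tau)+G((i+1)\tau)+G((n-i)\tau)+G(\gamma+(n+i)\tau)\\&\qquad+\sum_{r<s\le3}G(\alpha_r+\alpha_s+(n-1-i)\tau)-\sum_{r\le3<u}G(\alpha_r+\alpha_u+i\tau)\Big]\\&+\sum_{u=4,5}\sum_{j=k}^{2k-1}G(2\alpha_u+j\tau)+G(\gamma+(2k-1)\tau)-G(\gamma+(k-1)\tau)-2\sum_{j=0}^{2k-1}G(\gamma+j\tau).\end{aligned}$$

**Theorem 1.** *The scaling (1) is admissible if and only if the following three conditions hold.*

**(I)** *$A(\zeta_i)=A(-\zeta_i)$ for all $i$, and the numbers $\chi_i=A(\zeta_i)+\zeta_i^2$ satisfy*
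$$0\le\chi_i-\chi_{i+1}\le\zeta_i-\zeta_{i+1}\qquad(1\le i<n).$$

**(II)** *The number $\kappa=w(\alpha_r)-\sigma_r$ is independent of $r\in\{0,\dots,5\}$, and*
$$\delta-\sum_{j=1}^njG(j\tau)-\sum_{j=0}^{n-1}jb_j=2(n-1)\kappa.$$

**(III)** *$\eta(k)=d_4(k)+d_5(k)$ for $1\le k\le n$.*

*In that case $\operatorname{val}R_{u,\lambda}=\sum_j\operatorname{val}R_{u,1^{\lambda'_j}}$. Moreover, $\langle\cdot\rangle$ has a limit functional, for which the limit functions are biorthogonal with the nonzero norms $\operatorname{lc}\langle R_{4,\lambda}R_{5,\lambda}\rangle$.*

The quadratic terms in (I)–(III) cancel, so the conditions are piecewise linear. The first corollary contains the classification of [2].

**Corollary 2.** *For $\tau=0$, a scaling is admissible if and only if $\zeta_1=\dots=\zeta_n$ and $(\zeta_1,\alpha)$ is admissible for $n=1$.*

**Corollary 3.** *For every $n$ and every real $\tau$, the following scaling is admissible:*
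$$\alpha=\Big(\frac\tau2,\frac\tau2,\frac{\tau+1}2,\frac{\tau+1}2,-(n-\tfrac12)\tau,-(n+\tfrac12)\tau\Big),$$
*with $\zeta$ the decreasing rearrangement of the numbers $\|(i-\frac12)\tau\|$, $1\le i\le n$.*

For irrational $\tau$ these $\zeta_i$ are pairwise distinct. For $\tau=\frac12$ they all equal $\frac14$, so the limit functions are symmetric. That case is discussed at the end of §7. We do not tabulate all solutions of (I)–(III), nor give a series for each limit.

The proof in [2] uses series whose terms have valuation linear in $|\mu|$, which fails in general here. We work with the average instead. We use Aomoto's $q$-difference method, developed for this integral by Ito and Noumi [6], and show that its limits are controlled by the specialization $q=1$.

## 2. Preliminaries

### 2.1. Theta functions

A holomorphic function on $\mathbb C^*$ has *degree $m$* if $f(1/x)=f(x)$ and $f(px)=(px^2)^{-m}f(x)$. These functions are the forms of degree $m$ in
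$$\xi_0(x)=\sum_{k\in\mathbb Z}p^{k^2}x^{2k},\qquad \xi_1(x)=\sum_{k\in\mathbb Z}p^{k(k+1)}x^{2k+1}.$$
Put $X=\xi_1/\xi_0$. For a constant $c=1+O(p)$,
$$\omega(x,y):=x^{-1}\theta(xy^{\pm1})=c\,\xi_0(x)\xi_0(y)\,(X(x)-X(y)).$$

Let $S_m$ be the space of symmetric functions of $z_1,\dots,z_n$ of degree $m$ in each variable. Then $S=\bigoplus S_m$ is the polynomial ring in
$$e_k=\sum_{|I|=k}\prod_{i\in I}\xi_1(z_i)\prod_{i\notin I}\xi_0(z_i),\qquad 0\le k\le n.$$
We write $\hat z_i$ for $z$ with $z_i$ omitted, and also use $e_k$ in $n-1$ variables. Set
$$\phi_x=\prod_i\theta(xz_i^{\pm1})=(cx)^n\sum_k(-1)^k\xi_1(x)^{n-k}\xi_0(x)^ke_k, \tag{2}$$
$$\Pi_{u,m}=\prod_{j=1}^m\phi_{t_uq^{-j}},\qquad F_{u,\lambda}=\prod_{j\ge1}\frac{\phi_{t_uq^{-j}t^{\lambda'_j}}}{\phi_{t_uq^{-j}}}.$$

### 2.2. Quoted results

The elliptic Selberg density is
$$\Delta=\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_i\frac{\prod_r\Gamma(t_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}.$$
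For $|t|,|t_r|<1$, its integral over the unit torus is, up to a factor depending only on $n,p,q$, equal to [5]
$$\prod_{j=1}^n\frac{\Gamma(t^j)}{\Gamma(t)}\prod_{r<s}\Gamma(t^{j-1}t_rt_s). \tag{3}$$
For $f\in S_{m_4+m_5}/(\Pi_{4,m_4}\Pi_{5,m_5})$, put $\langle f\rangle=\int f\Delta/\int\Delta$ when also $|t_uq^{-m_u}|<1$, and continue meromorphically.

Let $C^0_\lambda(x)$, $C^-_\lambda(x)$, $C^+_\lambda(x)$ be the products over $(i,j)\in\lambda$ of, respectively,
$$\theta(q^{j-1}t^{1-i}x),\qquad\theta(q^{\lambda_i-j}t^{\lambda'_j-i}x),\qquad\theta(q^{\lambda_i+j-1}t^{2-\lambda'_j-i}x).$$
Put $(2\lambda^2)_i=2\lambda_{\lceil i/2\rceil}$ and $v=1/(t_4t_5)$. Rains's biorthogonality theorem ([5]; see [2, §3]) states that
$$\langle R_{4,\lambda}R_{5,\mu}\rangle=\delta_{\lambda\mu}\frac{C^-_\lambda(pq,t)\,C^+_\lambda(v,pqv/t)}{C^0_{2\lambda^2}(pqv)}\prod_x\frac{C^0_\lambda(pqv/x)}{C^0_\lambda(x)}.$$
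Here $x$ runs over $t^n$, the $t^{n-1}t_0t_r$ with $r=1,2,3$, and the $t^{1-n}/(t_0t_u)$ with $u=4,5$.

Also, $R_{4,\lambda}$ is a linear combination of the $F_{4,\mu}$ with $\mu\subset\lambda$, in which $F_{4,\lambda}$ has coefficient
$$\frac{C^0_\lambda(pqt^{n-1}t_0/t_4)\prod_{r=0}^3C^0_\lambda(pq/t_4t_r)}{C^0_\lambda(t^n,\,t^{1-n}/t_0t_5)\prod_{r=1}^3C^0_\lambda(t^{n-1}t_0t_r)}\cdot\frac{C^+_\lambda(v)}{C^+_\lambda(pq/tt_4^2)}.$$
This is the expansion in interpolation functions of [2, §§3 and 5.2], in the Cauchy case $R^*_\mu(z;pq/t^nt_4,t_4)=F_{4,\mu}$ ([4]; see [7, §3.1]).

Let $P_{u,\lambda}$ be $R_{u,\lambda}$ divided by its coefficient of $F_{u,\lambda}$. The last two displays give the value of $N_\lambda=\langle P_{4,\lambda}P_{5,\lambda}\rangle$:
$$N_\lambda=\frac{C^-_\lambda(pq,t)\,C^+_\lambda\big(\frac{pqv}t,\frac{pq}{tt_4^2},\frac{pq}{tt_5^2}\big)\,C^0_\lambda\big(t^n,\frac{pqv}{t^n}\big)\prod_{r<s\le3}C^0_\lambda(t^{n-1}t_rt_s)}{C^+_\lambda(v)\,C^0_{2\lambda^2}(pqv)\prod_{r\le3<u}C^0_\lambda(pq/t_rt_u)}. \tag{4}$$

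### 2.3. Sizes

Eliminate $t_0$ by the balancing condition. After the substitution (1), we take as scalars the generalized power series in $p$, with real exponents, over $\Bbbk=\mathbb C(q^{1/2},t,t_1,\dots,t_5)$. Call $\ell=-\operatorname{val}$ the *size*. For a nonconstant monomial $x$ of valuation $s$,
$$\ell(\theta(x))=G(s)+\tfrac12s(s-1). \tag{5}$$

Call a family *separated* if its leading coefficients are linearly independent over $\Bbbk$. Equivalently, the size of every linear combination is the largest size of its terms.

We have $\ell(\xi_0(z_i))=0$ and $\ell(\xi_1(z_i))=\zeta_i$. The function $\operatorname{lc}X(z_i)$ is $z_i+z_i^{-1}$, $z_i^{-1}$ or $(z_i+z_i^{-1})^{-1}$, according as $\zeta_i=0$, $0<\zeta_i<\frac12$ or $\zeta_i=\frac12$. Hence the monomials in the $X(z_i)$ are separated, and $\ell(e_k)=Z_k$. The lexicographically leading monomial of $\operatorname{lc}(e_k/e_0)$ is $\prod_{i\le k}\operatorname{lc}X(z_i)$. So the monomials of degree $m$ in the $e_k$ form a separated basis of $S_m$.

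For $f_0,\dots,f_k\in S_1$, define
$$\ell(f_0\wedge\dots\wedge f_k)=\max_J\Big(\ell(\det\nolimits_J)+\sum_{j\in J}Z_j\Big),$$
where $\det_J$ runs over the maximal minors of the matrix of the $f_s$ in the basis $(e_j)$. Gaussian elimination gives two standard facts.

- *Hadamard's inequality:* $\ell(f_0\wedge\dots\wedge f_k)\le\sum\ell(f_s)$, with equality exactly when the $f_s$ are separated.
- The minimal size in $f_k+\operatorname{span}(f_0,\dots,f_{k-1})$ is $\ell(f_0\wedge\dots\wedge f_k)-\ell(f_0\wedge\dots\wedge f_{k-1})$.

### 2.4. Heights

Multiplying one of $z_i,t,t_1,\dots,t_5$ by $p$ multiplies a quotient of theta products by a monomial, called its *multiplier*. Suppose $f$ has the same multipliers as such a quotient times a monomial. By (5), $\ell(f)$ is then, as a function of $(\zeta,\tau,\alpha_1,\dots,\alpha_5)$, the sum of a periodic function $h(f)$ and a polynomial without constant term. The polynomial depends only on the multipliers. We call $h(f)$ the *height*. Thus
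$$\ell(f)-\ell(g)=h(f)-h(g)\quad\text{if $f$ and $g$ have the same multipliers.} \tag{6}$$

If $x$ is a nonconstant monomial in $q^{1/2},z_i,t,t_1,\dots,t_5$ of valuation $s$, then
$$h(x)=0,\qquad h(\theta(x))=h(\theta(px))=G(s),\qquad h(\xi_j(x))=j\|s\|-\|s\|^2.$$
In particular $h(\phi_x)=w(s)$ and $h(e_k)=Z_k-|\zeta|^2$. We also use
$$G(s\pm s')=\max(\|s\|,\|s'\|)-\|s\|^2-\|s'\|^2. \tag{7}$$
Powers of $q$ do not affect heights. Reading (4) column by column therefore gives
$$h(N_\lambda)=\sum_{j=1}^{\lambda_1}\eta(\lambda'_j). \tag{8}$$

## 3. The difference equations

Fix $m_4,m_5\ge0$ with $M=m_4+m_5\ge1$. Put $\Pi=\Pi_{4,m_4}\Pi_{5,m_5}$, $t'_u=t_uq^{-m_u}$, and $t'_r=t_r$ for $r\le3$. For $\epsilon=\pm1$ define
$$a_i^\epsilon=\frac{\prod_r\theta(t'_rz_i^\epsilon)}{z_i^\epsilon\,\theta(z_i^{2\epsilon})}\prod_{j\ne i}\frac{\theta(tz_i^\epsilon z_j^{\pm1})}{\theta(z_i^\epsilon z_j^{\pm1})}.$$
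By (5) and the balancing condition,
$$h(a_i^\epsilon)=A(\epsilon\zeta_i),\qquad \ell(a_i^\epsilon)=A(\epsilon\zeta_i)+\zeta_i^2+\text{const}(\alpha,\tau). \tag{9}$$
Let $f(x;\hat z)$ have degree $M-1$ in $x$ and be symmetric of degree $M$ in the other $n-1$ variables. Set
$$\mathcal Df=\sum_{i,\epsilon}a_i^\epsilon\,f(q^{1/2}z_i^\epsilon;\hat z_i).$$

**Lemma 4.** *$\mathcal Df\in S_M$ and $\langle\mathcal Df/\Pi\rangle=0$.*

*Proof.* Since $q^{M-1}t^{2n-2}\prod t'_r=p$, each term has the quasi-periodicity of degree $M$. The sum is invariant under permutations and inversions. Its product with $\prod_iz_i^{-1}\theta(z_i^2)\prod_{i<j}\omega(z_i,z_j)$ is an antisymmetric holomorphic theta function, hence divisible by that factor. So $\mathcal Df\in S_M$.

Now assume $|t|,|t'_r|<1$. The function $\Delta/\Pi$ is the density with parameters $t'_r$, and all $2n$ terms of $\mathcal Df$ have the same integral against it. With $x=q^{1/2}z_1$, the part of $a_1^+\Delta/\Pi$ that depends on $z_1$ is proportional to
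$$x^{-1}(x^2;q)_\infty(q/x^2;q)_\infty\prod_r\Gamma(q^{1/2}t'_rx^{\pm1})\prod_{j>1}\frac{\Gamma(q^{1/2}tx^{\pm1}z_j^{\pm1})}{\Gamma(q^{1/2}x^{\pm1}z_j^{\pm1})}.$$
This is holomorphic for $|q|^{1/2}\le|x|\le1$ and odd under $x\to1/x$. Moving the contour to $|x|=1$ shows that the integral vanishes. ∎

Below, "$q=1$" means $q^{1/2}=1$. For $0\le k<n$ put
$$L_k=\sum_{i,\epsilon}a_i^\epsilon e_k(\hat z_i)\Big|_{q=1}\in S_1.$$
For a monomial $g$ of degree $M-1$ in $e_0,\dots,e_n$, put $\mathcal D_kg=\mathcal D\big(e_k(\hat z)g(x,\hat z)\big)$. Then
$$\mathcal D_kg\,|_{q=1}=L_kg. \tag{10}$$

**Lemma 5.** *At $q=1$, the determinant of $(\phi_{t_r},L_0,\dots,L_{n-1})$ in the basis $(e_k)$ is, up to a signed monomial and a power of $c$,*
$$\prod_{k=1}^n\frac{\theta(t^k)}{\theta(t)}\prod_{s\ne r}\theta(t^{k-1}t_rt_s).$$

*Proof.* By symmetry take $r=4$. We suppress signs, monomials in $t,t_4,t_5$, and powers of $c$. As in the work of Ito and Noumi, we evaluate on unions of two geometric progressions:
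$$Q^n_k=(t_4,t_4t,\dots,t_4t^{k-1},\,t_5,t_5t,\dots,t_5t^{n-k-1}),\qquad0\le k\le n.$$
Up to factors $\xi_0$, row $k$ of the matrix $(e_j(Q_k^n))$ lists the coefficients of the polynomial $\prod_{x\in Q^n_k}(Y-X(x))$ in $Y$. Subtracting consecutive rows and using induction gives
$$D_n:=\det(e_j(Q_k^n))=\prod_{i+j\le n-1}\omega(t_4t^i,t_5t^j).$$

At $Q_k^n$ all $a_i^-$ vanish, and $a_i^+$ vanishes unless $z_i$ is the last term of a progression. Hence, for $1\le k\le n$,
$$L_j(Q^n_k)=B_k\,e_j(Q^{n-1}_{k-1})+B'_k\,e_j(Q^{n-1}_k),$$
where the second term is absent for $k=n$. With $d=t_4/t_5$, telescoping gives
$$B_k=\frac{\theta(t^k)}{\theta(t)}\,\frac{\theta(t^{n-1}t_4t_5)\,\theta(dt^k)}{\theta(dt^{2k-n})}\prod_{s\le3}\theta(t^{k-1}t_4t_s).$$

Since $\phi_{t_4}(Q^n_k)=0$ for $k\ge1$, the required determinant is $\phi_{t_4}(Q_0^n)B_1\cdots B_nD_{n-1}/D_n$. Here
$$\phi_{t_4}(Q^n_0)=\prod_{k=1}^n\theta(t^{k-1}t_4t_5,\,dt^{1-k}),\qquad \frac{D_n}{D_{n-1}}=\prod_{k=1}^n\theta(t^{n-1}t_4t_5,\,dt^{2k-1-n}).$$
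Each $\theta(dt^j)$ with $1-n\le j\le n$ occurs once in the numerator and once in the denominator. What remains is the stated product. ∎

Thus there is a unique algebra homomorphism $y$ from $S$ to the scalars with $y(L_k)=0$ for all $k$ and $y(\phi_{t_4})=1$. Moreover $y(\phi_{t_5})\ne0$.

**Lemma 6.** *The kernel of $F\mapsto\langle F/\Pi\rangle$ on $S_M$ is spanned by the $\mathcal D_kg$. This functional is regular at $q=1$, where it equals $y(F)/y(\Pi)$. The average commutes with multiplication of the parameters by $p$.*

*Proof.* At $q=1$, the $\mathcal D_kg$ span $S_M\cap\ker y$ by (10), and $\Pi\notin\ker y$. Their coordinates are holomorphic in the parameters, so together with $\Pi$ they span $S_M$ generically. Lemma 4 and Cramer's rule give the first two claims. Multiplying one of $t,t_1,\dots,t_5$ by $p$ multiplies all $a_i^\epsilon$ by one common scalar. It therefore preserves the kernel, which gives the last claim. ∎

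Consequently $\langle f\rangle$ has the same multipliers as $f$. Since the $P_{u,\lambda}$ arise from the $F_{u,\mu}$ by Gram–Schmidt, $N_\lambda$ has the same multipliers as $F_{4,\lambda}F_{5,\lambda}$.

## 4. Triangular bases and a determinant identity

Order partitions lexicographically.

**Lemma 7.** *The $F_{u,\lambda}$ with $\lambda\subset m^n$ form a basis of $S_m/\Pi_{u,m}$. There are elements $E_{u,\lambda}\in F_{u,\lambda}+\operatorname{span}\{F_{u,\mu}:\mu<\lambda\}$ with*
$$\ell(E_{u,\lambda})=(\ell-h)(F_{u,\lambda})+\sum_{j=1}^{\lambda_1}d_u(\lambda'_j).$$
*For $\lambda=1^k$ this is the minimal size in that coset.*

*Proof.* Let $x_s\in t_ut^sq^{\mathbb Z}$ for $0\le s\le k$. By (2), a maximal minor of $(\phi_{x_s})$ is, up to row factors, the Vandermonde determinant of the $X(x_s)$ times a Schur polynomial in them.

By (7), $\ell(X(x_s)-X(x_{s'}))=\max(\beta_s,\beta_{s'})$. There is no cancellation in the Schur polynomial either, because its coefficients are nonnegative and each $\operatorname{lc}X(x_s)$ is positive for positive parameters. So each minor has the size of its largest term, and
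$$\ell(\phi_{x_0}\wedge\dots\wedge\phi_{x_k})=V_u(k)+\sum_s(\ell-h)(\phi_{x_s}). \tag{11}$$

For $1\le j\le m$ put $k=\lambda'_j$, $x_k=t_uq^{-j}t^k$, and $x_s=t_uq^{-\lambda_{s+1}}t^s$ for $s<k$. The $j$-th factor of $\Pi_{u,m}F_{u,\lambda}$ is $\phi_{x_k}$. Replace it by an element of minimal size in $\phi_{x_k}+\operatorname{span}(\phi_{x_0},\dots,\phi_{x_{k-1}})$. Doing this for every $j$ defines $E_{u,\lambda}$. Formula (11) gives its size, and minimality for $\lambda=1^k$ holds by construction.

For triangularity, evaluate $\Pi_{u,m}F_{u,\lambda}$ and $\Pi_{u,m}E_{u,\lambda}$ at the points $z^\mu=(t_uq^{-\mu_i}t^{i-1})_i$, $\mu\subset m^n$, as in [4]. At $z^\lambda$ they take the same nonzero value. If $\mu>\lambda$, let $k+1$ be the first row where the partitions differ, and let $j=\mu_{k+1}$. Then $\lambda'_j=k$ and $z^\mu$ contains $x_0,\dots,x_k$, so the $j$-th factor of each function vanishes. Since $\dim S_m=\binom{m+n}n$, both the basis claim and the triangularity follow. ∎

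Together with (6) and (8), this gives
$$\ell(N_\lambda)-\ell(E_{4,\lambda})-\ell(E_{5,\lambda})=\sum_{j=1}^{\lambda_1}(\eta-d_4-d_5)(\lambda'_j). \tag{12}$$

Put $\nu_k=\ell(a^+_{k+1})+Z_k$ for $0\le k<n$.

**Lemma 8.** *Assume (II) and the equalities in (I). Then, for each $r$, the sum of the $n$ equations (III) is equivalent to*
$$\ell(\phi_{t_r}\wedge L_0\wedge\dots\wedge L_{n-1})=\ell(\phi_{t_r})+\sum_k\nu_k. \tag{13}$$

*Proof.* Put $\Omega_0=\sum_{i<j}G(\zeta_i\pm\zeta_j)$ and $\Omega=\Omega_0+\sum_iG(2\zeta_i)$. By (7), $\Omega=\sum_kh(e_k)$ and $\Omega_0=\sum_ih(e_{i-1}(\hat z_i))$. The function $L_{i-1}$ has the same multipliers as its term $a_i^+e_{i-1}(\hat z_i)$, whose size is $\nu_{i-1}$. So by Lemma 5, equation (13) says
$$\sum_{k=1}^n\big(G(k\tau)-G(\tau)\big)+\sigma_r+\Omega=w(\alpha_r)+\sum_iA(\zeta_i)+\Omega_0. \tag{14}$$
(For $r=0$, eliminate a different parameter.) Averaging $A(\zeta_i)$ and $A(-\zeta_i)$ gives
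$$\sum_iA(\zeta_i)=\tfrac12\sum_sw(\alpha_s)+\delta-nG(\tau)-\Omega-\Omega_0.$$
By (II), $\frac12\sum_sw(\alpha_s)=3\kappa+\sum_{j<n}b_j$. Eliminating $\delta$ by (II) turns (14) into
$$2\Omega=(2n+2)\kappa+\sum_{j=1}^n(j-1)G(j\tau)+\sum_{j=0}^{n-1}(j+1)b_j. \tag{15}$$

On the other hand, $\sum_kd_u(k)=V_u(n)-(n+1)(\kappa+\sigma_u)$, and by (7),
$$V_u(n)=\Omega+\sum_{0\le i<k\le n}\big[G(2\alpha_u+(i+k)\tau)+G((k-i)\tau)\big].$$
The sum $\sum_k\eta(k)$ contains the same terms in $2\alpha_u$. Its terms $G(\gamma+j\tau)$ with $j\ge n$ cancel. Its remaining terms are:

- $G(j\tau)$, for $1\le j\le n$, with coefficient $2n+1-j$;
- $G(\alpha_r+\alpha_s+j\tau)$, for $r<s$ and $0\le j<n$, with coefficient $j+1-(n+1)\,|\{r,s\}\cap\{4,5\}|$.

Hence the sum of the equations (III) is also (15). ∎

## 5. Proof of Theorem 1: sufficiency

Assume (I)–(III).

**Step 1: the average is bounded.** We have
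$$\ell(e_k(\hat z_i))=Z_k-\max(0,\zeta_i-\zeta_{k+1}). \tag{16}$$
By (I) and (9), every term $a_i^\epsilon e_k(\hat z_i)$ therefore has size at most $\nu_k$. Lemma 8 and Hadamard's inequality force $\ell(L_k)=\nu_k$. They also show that $\phi_{t_u},L_0,\dots,L_{n-1}$ are separated for $u=4,5$.

Thus the $\operatorname{lc}L_k$ are $n$ independent linear forms in $\operatorname{lc}e_0,\dots,\operatorname{lc}e_n$. Neither $\operatorname{lc}\phi_{t_4}$ nor $\operatorname{lc}\phi_{t_5}$ vanishes at their common projective zero. So $(\operatorname{lc}\Pi)|_{q=1}$ and suitably chosen products $\operatorname{lc}L_k\operatorname{lc}g$ form a basis of the forms of degree $M$.

Each term of $\mathcal D_kg$ has size at most $\nu_k+\ell(g)$. For each single term, setting $q=1$ preserves the size and commutes with $\operatorname{lc}$. Hence $\mathcal D_kg$ has size exactly $\nu_k+\ell(g)$, and its leading coefficient specializes to $\operatorname{lc}L_k\operatorname{lc}g$.

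Linear independence after specialization implies linear independence before it. So $\Pi$ and the chosen $\mathcal D_kg$ form a separated basis of $S_M$. Expanding $F$ in this basis and using Lemma 4 gives
$$\ell\langle F/\Pi\rangle\le\ell(F/\Pi)\qquad(F\in S_M). \tag{17}$$

**Step 2: Gram–Schmidt.** Fix $m$, and rescale the $E_{u,\lambda}$, $\lambda\subset m^n$, by powers of $p$ so that they have size $0$. By (17), the matrix $\langle E_{4,\lambda}E_{5,\mu}\rangle$ has entries of size at most $0$. Its leading principal minors are products of the rescaled $N_\lambda$, so they have size $0$ by (12) and (III).

The matrix is therefore invertible over the valuation ring of the scalars, and its triangular factors have entries in that ring.

Each family $(E_{u,\lambda})$ is separated. Otherwise some combination whose largest coefficient has size $0$ would have negative size. By (17), all its pairings with the other family would have negative size, contradicting invertibility.

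The rescaled $P_{u,\lambda}$ are obtained from the $E_{u,\lambda}$ by a unitriangular matrix over the valuation ring. So they too are separated, and $\ell(P_{u,\lambda})=\ell(E_{u,\lambda})$. By (12), the scaling is admissible.

Both $\ell(E_{u,\lambda})$ and $\ell(R_{u,\lambda}/P_{u,\lambda})$ are additive over columns, which proves the formula for valuations. Finally, by (17), the coefficient of $p^{\operatorname{val}f}$ in $\langle f\rangle$ depends only on $\operatorname{lc}f$. This defines the limit functional. By Step 1, it is the only normalized functional that annihilates all $\operatorname{lc}(\mathcal D_kg/\Pi)$. ∎

## 6. Proof of Theorem 1: necessity

Assume admissibility. For $\lambda\subset m^n$, the $P_{4,\lambda}$ and $P_{5,\lambda}$ can be rescaled to dual separated bases of size $0$. This gives:

**(P)** For $f\in S_m/\Pi_{4,m}$ and $g\in S_m/\Pi_{5,m}$, we have $\ell\langle fg\rangle\le\ell(f)+\ell(g)$. For each $f\ne0$, equality holds for some $g\ne0$.

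Every monomial of degree $2m$ is a product of two of degree $m$. So (17) holds whenever $m_4=m_5$.

### Step 1: condition (III)

The $P_{u,1^k}$ are separated, so each has minimal size modulo the preceding ones. By Lemma 7, $\ell(P_{u,1^k})=\ell(E_{u,1^k})$. Now (12) gives (III).

### Step 2: condition (II)

Let $\Xi=\prod_{i<j}\theta(tz_i^{\pm1}z_j^{\pm1})\in S_{2n-2}$. Let $\rho$ be one of
$$\phi_{t_r}/\Pi_{4,1}\quad(r\ne4),\qquad \Xi/\Pi_{4,2n-2}.$$
Then $\rho\Delta$ is the Selberg density after the shift $(t_r,t_4)\to(qt_r,t_4/q)$, respectively $(t,t_4)\to(qt,q^{2-2n}t_4)$. Thus $\langle\rho g\rangle=\langle\rho\rangle\langle g\rangle'$, where the prime denotes the shifted average.

The shift is an automorphism of $\Bbbk$ and preserves sizes. Hence $\ell\langle g\rangle'\le\ell(g)$ for $g\in S_m/\Pi_{5,m}$. (For $r=5$, note that $\Pi_{5,m}$ divides the shifted $\Pi_{5,m+1}$.) Choosing $g$ with equality in (P) for $f=\rho$ gives $\ell(\rho)\le\ell\langle\rho\rangle$. Therefore
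$$\ell\langle\rho\rangle=\ell(\rho). \tag{18}$$

Compute $\langle\rho\rangle$ from (3) and take heights. The first choice of $\rho$ gives $\sigma_r-\sigma_4=w(\alpha_r)-w(\alpha_4)$. The second gives
$$\sum_{j=1}^njG(j\tau)+\sum_{j=0}^{n-1}jb_j-(2n-2)\sigma_4=\delta-(2n-2)w(\alpha_4).$$
These equations are (II).

### Step 3: the equalities in (I)

Suppose $A(\epsilon\zeta_i)>A(-\epsilon\zeta_i)$. Then $0<\zeta_i<\frac12$, by periodicity of $A$. Let $J=\{j:\zeta_j=\zeta_i\}$. For $0\le s<n$ put
$$f_s(x;\hat z)=\big(\xi_0(x)\xi_1(x)e_{i-1}(\hat z)^2\big)^N\,\xi_1(x)^s\xi_0(x)^{n-1-s}e_0(\hat z)^n,$$
and take $m_4=m_5=m=2N+n$. For nonzero $g\in S_m$, obtain $\tilde g(x;\hat z)$ from $g$ by replacing $\xi_0(z_1),\xi_1(z_1)$ with $\xi_0(x),q^{\epsilon/2}\xi_1(x)$.

By (16), the $(j,\epsilon')$ term of $\mathcal D(f_s\tilde g)$ has size
$$\ell(a_j^{\epsilon'})+N\big(2Z_{i-1}+\zeta_i-|\zeta_j-\zeta_i|\big)+s\zeta_j+\ell(g).$$
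The sizes $\ell(a_j^{\epsilon'})$ do not depend on $m$. So for large $N$ the dominant terms are those with $j\in J$ and $\epsilon'=\epsilon$.

At $x=q^{1/2}z_j^\epsilon$ with $j\in J$, we have $\operatorname{lc}\xi_0(x)=1$ and $\operatorname{lc}\xi_1(x)=q^{-\epsilon/2}/z_j$. Hence $\operatorname{lc}\tilde g=\operatorname{lc}g$ there. The leading coefficients of the dominant terms therefore sum to $\Phi_s\operatorname{lc}g$, where
$$\Phi_s=\sum_{j\in J}\operatorname{lc}\big(a_j^\epsilon f_0(q^{1/2}z_j^\epsilon;\hat z_j)\big)\,(q^{-\epsilon/2}/z_j)^s.$$
By the Vandermonde determinant, $\Phi_s\ne0$ for some $s$.

Take $g=e_0^m$ and $g=e_1^m$. Both $\Phi_s(\operatorname{lc}e_0)^m$ and $\Phi_s(\operatorname{lc}e_1)^m$ are then forms of degree $2m$ in the $\operatorname{lc}e_k$. By unique factorization, $\Phi_s$ is a form of degree $m$. So there is a nonzero $F\in S_m$ such that
$$\ell\big(Fg-\mathcal D(f_s\tilde g)\big)<\ell(Fg)\qquad\text{for all nonzero }g\in S_m.$$
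Lemma 4 and (17) now give $\ell\langle Fg/\Pi\rangle<\ell(Fg/\Pi)$ for all such $g$. This contradicts (P).

### Step 4: the inequalities in (I)

By Steps 1–3 and Lemma 8, equation (13) holds. We now work at $q=1$. Put
$$\pi_i=\prod_r\theta(t_rz_i^{\pm1})\prod_{j\ne i}\theta(tz_i^{\pm1}z_j^{\pm1}),\qquad \pi=\prod_i\pi_i=\Xi^2\prod_r\phi_{t_r}\in S_{4n+2}.$$
By Step 3, the size of $a_i^\epsilon\prod_{j\ne i}\omega(z_i,z_j)$ does not depend on $\epsilon$. It equals
$$H_i:=\nu_{i-1}+(n-i)\zeta_i=\tfrac12\ell(\pi_i)-\zeta_i.$$
Let $\psi(s)=\max_k\big(\ell(L_k)+(n-1-k)s\big)$. This function is convex, with slopes in $[0,n-1]$.

**Claim.** $\psi(\zeta_i)\le H_i$ for every $i$.

The claim completes the proof. It gives $\ell(L_k)\le\nu_k$, so equality holds by (13) and Hadamard's inequality. The term $k=i$ of $\psi(\zeta_i)\le H_i$ then gives $\ell(a^+_{i+1})\le\ell(a^+_i)$. The term $k=i-1$ of $\psi(\zeta_{i+1})\le H_{i+1}$ gives $\ell(a^+_i)-\ell(a^+_{i+1})\le\zeta_i-\zeta_{i+1}$. By (9), these are the required inequalities.

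*Proof of the claim.* By Lemma 6, $\langle e_k/\Pi_{4,1}\rangle$ is $y(e_k)$ with $t_4$ renamed $t_4/q$. Also, each $\langle\rho\rangle$ in (18) is a theta quotient whose size does not change at $q=1$. Rescale $y$ on $S_m$ by the factor $p^{-m\ell(\phi_{t_4})}$. Then (P), (18) and Lemma 6 give
$$\ell(y(e_k))\le Z_k\ \text{ for all }k,\qquad \ell(y(\pi))=\ell(\pi). \tag{19}$$
Let $Y=\{k:\ell(y(e_k))<Z_k\}$. By (19), it is a proper subset of $\{0,\dots,n\}$.

**First suppose that $i-1\notin Y$ or $i\notin Y$.** Let $x$ be a new variable of valuation $\zeta_i$, and put
$$\Lambda=\sum_{j,\epsilon}a_j^\epsilon\prod_{l\ne j}\omega(x,z_l)=c^{n-1}\sum_k(-1)^k\xi_1(x)^{n-1-k}\xi_0(x)^kL_k,$$
$$U(x)=\frac{\prod_r\theta(t_rx)}{x^n\,\theta(x^2,tx^2,t)}\,\phi_{tx}.$$
Then $\ell(\Lambda)=\psi(\zeta_i)$ and $\ell(U(x))=\ell(U(1/x))=H_i$.

The element $\Lambda-U(x)-U(1/x)$ of $S_1$ vanishes at $z_1=x$. It therefore equals $T\phi_x$, with $T$ independent of $z$. Applying $y$, which kills $\Lambda$, gives $\ell(Ty(\phi_x))\le H_i$.

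The terms $k=i-1$ and $k=i$ of (2) both have maximal size, and one of these indices is outside $Y$. So $\ell(y(\phi_x))=\ell(\phi_x)$. Hence $\ell(T\phi_x)\le H_i$, and $\ell(\Lambda)\le H_i$, as claimed.

**Now suppose that $i-1,i\in Y$.** By (19), the expansion of $\pi$ in the $e_k$ has a term $C\prod_ke_k^{r_k}$ of size $\ell(\pi)$ with $r_k=0$ for all $k\in Y$. Put $\mu_j=\sum_{k\ge j}r_k$.

Keep $\alpha,\tau$ fixed, and let $\zeta'$ range over $[0,\frac12]^n$. Write $W_j(\zeta')$ for the size of $\pi_j$ under the scaling $\zeta'$. Up to factors $\xi_0$, the function $\pi_j$ is a polynomial of degree at most $2n+4$ in $X(z_j)$ and at most $2$ in each other $X(z_l)$. So $W_j$ is convex, and its slope in each coordinate lies between $0$ and the corresponding degree. Permuting the coordinates permutes the $W_j$. Moreover,
$$\sum_jW_j(\zeta')\ge\ell(C)+\sum_j\mu_j\zeta'_j,\quad\text{with equality at }\zeta'=\zeta. \tag{20}$$

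Consider the maximal interval in $Y$ that contains $i-1$ and $i$. There are three cases.

*(a) The interval is $\{a,\dots,b-1\}$ with $a\ge1$ and $b\le n$.* Then $\mu_a=\dots=\mu_b$. Equality in (20) holds at every permutation of $\zeta_a,\dots,\zeta_b$, and hence on the convex hull of these points. So each convex function $W_j$ is affine on that hull.

The function $W_a$ is symmetric in $\zeta'_{a+1},\dots,\zeta'_b$, and $\zeta'_a+\dots+\zeta'_b$ is constant on the hull. So there $W_a$ is an affine function of $\zeta'_a$ alone. Consequently the points $(\zeta_j,H_j)$, $a\le j\le b$, lie on the graph of one affine function. The claim is already known for $a$ and $b$, since $a-1,b\notin Y$. Convexity of $\psi$ gives it for $i$.

*(b) The interval is $\{a,\dots,n\}$ with $a\ge1$.* Then $\mu_j=0$ for $j\ge a$. Decrease $\zeta_a,\dots,\zeta_n$ to $0$. No $W_j$ increases, and by (20) their sum does not decrease. So none of them changes.

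By symmetry at the endpoint, $W_j(\zeta)$ is independent of $j\ge a$. Since $\zeta_i\le\zeta_a$ and the claim is known for $a$,
$$\psi(\zeta_i)\le\psi(\zeta_a)\le H_a\le H_i.$$

*(c) The interval is $\{0,\dots,b-1\}$ with $b\le n$.* Then $\mu_j=4n+2$ for $j\le b$. Increase $\zeta_1,\dots,\zeta_b$ to $\frac12$. None of the functions $W_j-(2n+2)\zeta'_j-2\sum_l\zeta'_l$ increases, and by (20) their sum does not decrease. So none of them changes.

By symmetry at the endpoint, $H_j-n\zeta_j$ is independent of $j\le b$. Since $\zeta_i\ge\zeta_b$ and the claim is known for $b$,
$$\psi(\zeta_i)\le\psi(\zeta_b)+n(\zeta_i-\zeta_b)\le H_i.$$

This proves the claim and Theorem 1. ∎

## 7. The corollaries

### Proof of Corollary 2

Let $\tau=0$. Then the function $A$ is independent of $n$ and $\zeta$. Also $b_j=b_0$ and $\sigma_r=n\sigma_r^{(1)}$, where $\sigma^{(1)}_r$ is the value for $n=1$. Lemma 5 and Hadamard's inequality for $n=1$ give
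$$\sigma^{(1)}_r+G(2x)\le G(\alpha_r\pm x)+\max\big(A(x),A(-x)\big). \tag{21}$$

Suppose the scaling is admissible. Then (14) says that the sum of the inequalities (21) over $x=\zeta_1,\dots,\zeta_n$ is an equality. So each of them is an equality. Thus each $(\zeta_i,\alpha)$ satisfies (I), (II) and (14) for $n=1$, with $\kappa_i=G(2\zeta_i)-A(\zeta_i)$. By Lemma 8 it also satisfies (III), so it is admissible.

By (15) for $n=1$, we have $4\kappa_i=2G(2\zeta_i)-b_0$. Since $\kappa=\sum\kappa_i$, the second equation of (II) becomes
$$2\Omega_0=(n-1)\sum_iG(2\zeta_i).$$
By (7), this says $\sum_{i<j}(\zeta_i-\zeta_j)=0$. So all $\zeta_i$ are equal.

Conversely, let all $\zeta_i$ equal a value that is admissible for $n=1$. The same computation gives (I) and (II). Condition (III) reduces to its univariate form, because $\eta(k)=k\eta(1)$ and $d_u(k)=-k\,\big|\zeta_1-\|\alpha_u\|\big|$. ∎

### Proof of Corollary 3

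Write $G_j=G(j\tau)$ and
$$K_j=2G(j\tau)+2G(j\tau+\tfrac12)=G_{2j}+\tfrac14.$$
Modulo $1$, the $\pm\zeta_i$ are the numbers $(j-\frac12)\tau$ with $1-n\le j\le n$. Hence
$$w(x+\tau)-w(x)=G\big(x+(n+\tfrac12)\tau\big)-G\big(x-(n-\tfrac12)\tau\big). \tag{22}$$

*Condition (I).* By (22), $A(x)=G(x\pm(n+\frac12)\tau)+\text{const}$, which is even. By (7), $\chi_i=\max(\zeta_i,\|(n+\frac12)\tau\|)+\text{const}$. So (I) holds.

*Condition (II).* Put $\kappa=\sum_{j=1}^n(G_j-K_j)$. For $r\le3$, the terms $s=4,5$ of $\sigma_r$ add up to $w(\alpha_r)$, and the other terms add up to $-\kappa$. For $r=4,5$,
$$w(\alpha_4)=\sum_{j=1}^{2n-1}G_j,\qquad \sigma_4=\sum_{j=0}^{n-1}K_j+\sum_{j=n+1}^{2n}G_j,$$
$$w(\alpha_5)=\sum_{j=1}^{2n}G_j,\qquad \sigma_5=\sum_{j=1}^{n}K_j+\sum_{j=n+1}^{2n}G_j.$$
Both differences equal $\kappa$. Furthermore,
$$\delta=\sum_{j=1}^{2n-1}(2n-j)G_j-\sum_{j=1}^{n-1}(K_j-K_0),$$
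$$b_j=2K_{j+1}-2G_{j+1}+K_{n-1-j}+K_{n-j}+G_{2n-j}.$$
So on the left of the second equation in (II), $G_j$ and $K_j$ have coefficients $2n-2$ and $2-2n$ for $1\le j\le n$. All other terms cancel. This gives (II).

*Condition (III).* For either $u$, the list $\beta_0,\dots,\beta_n$ consists of $\zeta_1,\dots,\zeta_n$ and one further number $\beta$. Let $j^*$ maximize $(n-j)\beta+Z_j$. Assign the index $j^*$ to $\beta$. To $\zeta_i$ assign $i-1$ if $i\le j^*$, and $i$ otherwise.

These indices are distinct, and each maximizes its own summand in $V_u(k)$. Hence $d_u(k)=w(\alpha_u+k\tau)-w(\alpha_u)$. Set $d_u(0)=\eta(0)=0$. By (22), the increment of $d_4+d_5$ from $k-1$ to $k$ is
$$G_{k-1}+G_k-G_{2n-k}-G_{2n-k+1}.$$
In $\eta$, the bracketed sum has increment $G_{k-1}+G_k+K_{n-k+1}-K_{n-k}$. The remaining terms have increment $G_{2n-2k}-G_{2n-2k+2}-G_{2n-k}-G_{2n-k+1}$. Since $K_j=G_{2j}+\frac14$, the total increments agree. This gives (III). ∎

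### The case $\tau=\frac12$

In Corollary 3 with $\tau=\frac12$, all $\zeta_i$ equal $\frac14$. Three of the $\alpha_r$ are congruent to $\frac14$ modulo $1$, and three to $-\frac14$. Up to monomials, the difference equations that determine the limit functional have coefficients
$$\operatorname{lc}a_i^\epsilon=\prod_{r:\ \alpha_r\equiv-\epsilon/4}(1-t'_rz_i^\epsilon)\ \prod_{j\ne i}\frac{1-t(z_iz_j)^\epsilon}{1-(z_i/z_j)^\epsilon}.$$
Thus for $n\ge2$ the parameter $t$ and all six $t_r$ survive, and $t$ couples the variables only through the products $z_iz_j$. By contrast, Corollary 2 shows that every admissible scaling with $\tau=0$ has the factors $1-t(z_i/z_j)^\epsilon$ in these coefficients.
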